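\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nested}{\mathbb{A}}
\newcommand{\master}{\mathcal{A}_{mas}}
\newcommand{\slave}{\mathfrak{B}}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\SumP}{\textsc{Sum}^+}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\tg}{\mathsf{tg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Nested Weighted Limit-Average Automata in Polynomial Space:\\ A Short Proof}
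\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested weighted automata specify properties, such as average response time, in which
unbounded quantities are averaged along an infinite execution. Their main decidability
theorem, due to Chatterjee, Henzinger and Otop, concerns a limit-average master automaton
with slave automata that sum non-negative weights. It states that emptiness, and
universality in the functional case, are \PSPACE-hard and in \EXPSPACE.
We give a short, self-contained proof. We work with one period of a periodic run, and use
an identity for the price of two concatenated periods. The identity shows that, in a
cheapest period whose average is below a threshold, no state holds many slave automata that
each have much weight left to collect. Such periods are closed walks in a graph of singly
exponential size. The proof therefore also strengthens the theorem: both problems are
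\PSPACE-complete.
\end{abstract}

\section{Introduction}

A Boolean specification can say that a server answers every request, but not that it answers
quickly on average. Weighted automata over infinite words~\cite{CDH10} provide numerical
specifications: transitions carry weights, and a run is evaluated, for instance, by their
long-run average. This average never exceeds the largest weight of the automaton, so it
cannot measure response times, which are unbounded. Chatterjee, Henzinger and
Otop~\cite{CHO15} overcame this with \emph{nested weighted automata}. Here a master automaton
starts slave automata on finite stretches of the input and aggregates the numbers they return.

\begin{example}
To measure average response time, the master starts a slave at every request. The slave adds
$1$ for each letter until the next grant, and the master takes the limit average of these
sums. Any number of slaves may be running at the same time.
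\end{example}

Automata of this kind are called $(\LimAvg;\SumP)$-automata. The main theorem of~\cite{CHO15}
states that their emptiness problem, and the universality problem for functional ones, are
\PSPACE-hard and in \EXPSPACE. The difficulty is that an optimal run may need both
unboundedly many simultaneous slaves and unboundedly large returned values.

The proof in~\cite[Section~6]{CHO15} first determinizes the automaton over a larger alphabet.
It bounds the stretches of silent transitions, and it modifies an infinite word at infinitely
many positions to limit the number of expensive slaves. It then rebuilds the slaves,
synchronizes them with the silent transitions, and simulates the result by a weighted
automaton of doubly exponential size. Since the simulation can change the value of a run, a
last argument inserts reset words at logarithmic distances to compare the two infima.

Our contribution is two-fold. First, we give a simpler proof (Sections~\ref{s:emptiness}
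and~\ref{s:universality}). From~\cite{CHO15} we keep the use of reset words, and the insight
that slaves should be either few enough to count or cheap enough to pay for in advance.
Two changes remove most of the remaining work.
\begin{itemize}
\item We pass to periodic runs at the very start. A period has a \emph{price}, which is a
natural number, and a one-line identity gives the effect of inserting a reset. The infinite
sequence of modifications is replaced by the choice of a period of least price.
\item We pay in advance by attaching one number to each slave \emph{state}. The resulting
finite graph computes the price of a period exactly. The automaton is not rebuilt, silent
transitions need no lemmas of their own, and there is no discrepancy to repair at the end.
\end{itemize}
Second, this graph has singly exponential size, so both problems are in \PSPACE{}
(Theorem~\ref{t:main}). To our knowledge, \EXPSPACE{} was the best bound so far; it is the
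bound listed in~\cite{CHO16} and, in 2026, in~\cite{HMSY26}.

No result of~\cite{CHO15} is used. We rely only on the classical facts collected in
Theorem~\ref{t:old}. Earlier work and the origin of the ideas are discussed in
Section~\ref{s:related}.

\section{Preliminaries}

\para{Automata.}
Automata are non-deterministic and may have several initial states. A finite run is accepting
if it ends in an accepting state. An infinite run is accepting if it visits accepting states
infinitely often. In a \emph{weighted} automaton every transition has a rational weight.
All numbers are written in binary.

\para{Value functions.}
For a finite run $\pi$, $\SumP(\pi)$ is the sum of the absolute values of its weights.
For an infinite sequence of numbers,
$\LimAvg(a_1a_2\dots)=\limsup_{k\to\infty}\frac1k\sum_{i=1}^k a_i$.

\para{Graphs.}
Graphs are directed and may have parallel edges. The edges of a finite walk can be
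partitioned into simple cycles and one simple path, which is empty if the walk is closed.

\begin{theorem}\label{t:old}
(1)~Non-deterministic polynomial space equals \PSPACE~\cite{Sav70}.
(2)~It is \PSPACE-hard to decide whether a given list of deterministic finite automata accept
a common word~\cite{Koz77}.
(3)~Universality of non-deterministic B\"uchi automata is \PSPACE-hard~\cite{SVW87}.
(4)~Universality of alternating B\"uchi automata is in \PSPACE{} (complement by~\cite{KV01},
then test emptiness by~\cite{MH84}).
\end{theorem}

\section{Nested Weighted Automata}

We recall the model of~\cite{CHO15} for the value functions that concern us.

\para{Syntax.}
A \emph{$(\LimAvg;\SumP)$-automaton} $\nested$ consists of a \emph{master} automaton
$\master$ over infinite words and weighted \emph{slave} automata $\slave_1,\dots,\slave_k$
over finite words. Each transition of $\master$ is labeled with the slave that it
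\emph{invokes}.

\para{Runs and values.}
A run of $\nested$ on $w=w[1]w[2]\dots$ consists of a run of $\master$ on $w$ and a finite
run $\pi_i$ for each $i\ge1$. The run $\pi_i$ belongs to the slave invoked by the $i$-th master
transition, and reads a prefix of $w[i]w[i+1]\dots$. If this prefix is empty, the transition
is \emph{silent}. The run of $\nested$ is \emph{accepting} if all its component runs are
accepting and infinitely many transitions are non-silent. Its \emph{value} is $\LimAvg$ of
the numbers $\SumP(\pi_i)$, listed by increasing $i$ with the silent transitions left out.
The value $\mathcal L_\nested(w)$ of a word is the infimum of the values of its accepting
runs, and $\infty$ if it has none. We call $\nested$ \emph{functional} if any two accepting
runs on the same word have the same value.

\para{Decision questions.}
Given $\nested$ and a rational threshold $\lambda$, \emph{emptiness} asks whether
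$\mathcal L_\nested(w)\le\lambda$ for some $w$, and \emph{universality} asks whether this
holds for all $w$.

\begin{example}[adapted from~\cite{CHO15}]\label{e:both}
Let each $a$ start a slave that waits for the next $b$ and pays $1$ there. Let each $b$ start
a slave that pays $1$ per $a$, and stops at the following $b$, where it pays $3$.
A block $ba^j$ starts $j+1$ slaves of total value $2j+3$. The least value of a word is $2$,
attained by $ba\,ba^2\,ba^3\dots$, and it requires blocks of unbounded length. So neither
the number of running slaves nor their values can be bounded. However, the numerous slaves
are cheap, and the expensive slave is alone in its state.
\end{example}

\section{Decision Problems}

\begin{theorem}\label{t:main}
(1)~The emptiness problem for $(\LimAvg;\SumP)$-automata is \PSPACE-complete.
(2)~The universality problem for functional $(\LimAvg;\SumP)$-automata is \PSPACE-complete.
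\end{theorem}

Since $\PSPACE\subseteq\EXPSPACE$, this contains the theorem of~\cite{CHO15}. The upper
bounds are proved in Sections~\ref{s:emptiness} and~\ref{s:universality}. The lower bounds
need no weights, and the first reduction below is that of~\cite{CHO15}.

\begin{proposition}\label{p:hard}
Both problems are \PSPACE-hard.
\end{proposition}
\begin{proof}
Let all weights and $\lambda$ be $0$. Then $\nested$ is functional, and
$\mathcal L_\nested(w)\le\lambda$ iff $w$ has an accepting run.

For emptiness, take deterministic finite automata with languages
$L_1,\dots,L_k\subseteq\Sigma^*$. Let the master accept $(\#^k\Sigma^*\$)^\omega$. At the
$i$-th $\#$ of a block it invokes a slave for $\#^*L_i\$$, and elsewhere a slave that accepts
only the empty word. An accepting run exists iff $\bigcap_iL_i\ne\emptyset$.
For universality, take any B\"uchi automaton as the master, and always invoke a slave that
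accepts exactly the one-letter words. Now apply Theorem~\ref{t:old}(2) and~(3).
\end{proof}

\section{Emptiness of $(\LimAvg;\SumP)$-automata is in \PSPACE}\label{s:emptiness}

\para{Overview of the proof.}
We view runs as paths along which tokens move, and proceed in three steps.
\begin{enumerate}
\item \emph{Step 1.} If some run has value below $\theta$, then so does a periodic run.
\item \emph{Step 2.} A cheapest such period is \emph{thin}: every state holds few tokens,
or its tokens have little weight left to collect.
\item \emph{Step 3.} Thin periods are closed walks in a weighted graph of exponential size,
and emptiness becomes a question about its simple cycles.
\end{enumerate}

\para{Conventions.}
Take absolute values of the weights, and scale them and $\lambda$ by a common denominator.
The weights are then integers in $[0,W]$ for some $W\ge1$. Let $M$ be the set of master
states and $Q$ the disjoint union of the sets of slave states. Put
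\[
n=|Q|,\qquad K=|M|\cdot2^n\cdot(n+1)^{2n},\qquad N=3KW .
\]
These numbers have polynomially many bits. Add a new state $\dagger\notin Q$. For each slave
transition into an accepting state, add a copy with the same origin, letter and weight that
leads to $\dagger$. Non-empty accepting runs of a slave now correspond to sequences of
transitions from an initial state to $\dagger$.

\para{Configurations and steps.}
A \emph{configuration} is a pair $(s,S)$ with $s\in M$ and $S\subseteq Q$. It is
\emph{initial} if $s$ is initial and $S=\emptyset$. A \emph{step} from $(s,S)$ consists of a
letter $a$, a master transition $(s,a,s')$, and one slave transition on $a$ for each
\emph{source}. The sources are:
\begin{itemize}
\item every state $p\in S$, whose transition must leave $p$; and
\item a symbol $\star$, whose transition must leave an initial state of the invoked slave.
If that slave accepts the empty word, $\star$ may be omitted, and the step is then
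\emph{silent}.
\end{itemize}
Write $\wt(p)$ and $\tg(p)$ for the weight and target of the transition of source $p$.
The step leads to $(s',S')$, where $S'$ is the set of targets other than $\dagger$.
A \emph{path} is a sequence of consecutive steps. A configuration is \emph{reachable} if some
path leads to it from an initial one.

\para{Tokens.}
Each non-silent step \emph{launches} a token at $\star$. In every step, a token at source $p$
collects $\wt(p)$ and moves to $\tg(p)$. It \emph{terminates} on reaching $\dagger$, and its
\emph{value} is the total weight it has collected. Along a path from an initial
configuration, $S$ is exactly the set of states that hold a token. An infinite path from an
initial configuration is \emph{accepting} if it visits accepting master states infinitely
often, it launches infinitely many tokens, and all of them terminate. An accepting path is
thus an accepting run of $\nested$ whose slave runs are the tokens. Conversely, these special
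runs suffice.

\begin{lemma}\label{l:paths}
For every accepting run on $w$ there is an accepting path on $w$ whose value is no larger.
\end{lemma}
\begin{proof}
For each position $i$ and $q\in Q$, consider the transition sequences from $q$ to $\dagger$
that read a prefix of $w[i]w[i+1]\dots$. If there are any, fix the first transition of one
whose pair (weight, length) is lexicographically least. Keep the master run, the silent
transitions, and the first transition of every non-empty slave run. From then on, let every
slave follow the fixed transitions. A suffix of an optimal sequence is optimal, so each slave
terminates, and its value does not increase. Slaves in the same state now move together, so
the new run is a path.
\end{proof}

\step{Proof of Step 1.}
For a finite path $x$ we use the following data:
\begin{itemize}
\item $\num(x)$ is the number of tokens launched in $x$, and $\cost(x)$ is the weight that
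they collect within $x$;
\item $\mu_x(q)$ is the number of these tokens that are in state $q$ at the end of $x$;
\item $v_x(q)$ is the weight collected within $x$ by a token placed in $q$ at the start of
$x$, and $\varphi_x(q)$ is the state, possibly $\dagger$, in which that token ends up.
\end{itemize}
Here $q$ ranges over the set $S$ of the last configuration of $x$ for $\mu_x$, and over that
of the first configuration for $v_x$ and $\varphi_x$. We compare vectors pointwise and write
$\ip{\mu}{v}=\sum_q\mu(q)v(q)$.

\para{Resets and prices.}
A \emph{loop} at a configuration $c$ is a finite path from $c$ to $c$. It is \emph{accepting}
if it launches a token and visits an accepting master state. A loop $r$ is a \emph{reset} if
$\varphi_r(q)=\dagger$ for all $q$, that is, if all tokens present at its start terminate
within it. Two observations follow directly from the definitions.
\begin{enumerate}
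\item[(R1)] A loop that contains a reset as a factor is a reset.
\item[(R2)] At any position of an accepting path, every sufficiently long loop of the path
that starts there is an accepting reset.
\end{enumerate}
The \emph{price} of a reset $r$ is the natural number
\[
P(r)=\cost(r)+\ip{\mu_r}{v_r}.
\]
This is the total value of the tokens launched in one copy of $r$ in $r^\omega$, since they
all terminate by the end of the next copy.

For resets $z$ and $r$ at the same configuration we have $\mu_{zr}=\mu_r$, $v_{zr}=v_z$ and
$\cost(zr)=\cost(z)+\cost(r)+\ip{\mu_z}{v_r}$. Hence
\begin{align}
P(zr)&=\cost(z)+\cost(r)+\ip{\mu_z}{v_r}+\ip{\mu_r}{v_z}\label{eq:sum}\\
     &=P(z)+P(r)-\ip{\mu_r-\mu_z}{v_r-v_z}.\label{eq:key}
\end{align}
Identity~\eqref{eq:key} is the core of the proof. We apply it with a short $z$ given by the
next lemma.

\begin{lemma}\label{l:short}
For every reset $r$ there is a reset $z$ at the same configuration that has fewer than $K$
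steps and satisfies $\mu_z\le\mu_r$ and $v_z\le v_r$.
\end{lemma}
\begin{proof}
Label the position that splits $r$ as $xy$ with its configuration and the maps $\varphi_x$
and $\varphi_y$. There are at most $K$ labels. So if $r$ has at least $K$ steps, then $r=xuy$
for a non-empty loop $u$ with $\varphi_x=\varphi_{xu}$ and $\varphi_{uy}=\varphi_y$.
Delete $u$.

By the first equality, a token placed at the start makes the same moves as before, except for
those in $u$. So $xy$ is a reset and $v_{xy}\le v_r$. By the second equality, the tokens
launched in $x$ end in the same states as before, and those launched in $y$ are unaffected.
So $\mu_{xy}\le\mu_r$. Repeat until fewer than $K$ steps remain.
\end{proof}

Such a $z$ launches at most $K$ tokens, and a token collects at most $KW$ within it. Therefore
\begin{equation}\label{eq:bounds}
\textstyle\sum_q\mu_z(q)\le K,\qquad v_z(q)\le KW,\qquad \cost(z)\le K^2W,\qquad P(z)\le2K^2W .
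\end{equation}

\para{Periods.}
The \emph{rotations} of a loop $r$ are the loops $yx$ with $r=xy$. A \emph{period} is an
accepting loop at a reachable configuration, all of whose rotations are resets. A rotation of
a period $r$ is again a period. It has the same price, because the values of the tokens in
$r^\omega$ repeat periodically. We say that a period $r$ is \emph{below $\theta$} if
$P(r)<\theta\cdot\num(r)$.

\begin{lemma}\label{l:periodic}
If some accepting path has value less than $\theta$, then some period is below $\theta$.
\end{lemma}
\begin{proof}
Choose $\theta'$ strictly between the value of the path and $\theta$. At infinitely many
positions, the tokens launched so far have average value at most $\theta'$. Infinitely many
of these positions carry the same configuration $c$. Let $x$ be the loop between the first of
them and a much later one. Below, $O(1)$ denotes a bound independent of the later position.

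By (R2), $x$ is an accepting reset once it is long enough, and from then on $v_x$ does not
change. Also by (R2), the path continues after $x$ with some reset $y$ at $c$. The tokens
launched in $x$ have total value
\[
\cost(x)+\ip{\mu_x}{v_y}\le\theta'\cdot\num(x)+O(1).
\]
Let $z$ be the reset that Lemma~\ref{l:short} gives for $y$. Then $v_z\le v_y$, and
$\cost(z)+\ip{\mu_z}{v_x}=O(1)$ by~\eqref{eq:bounds}. So~\eqref{eq:sum} yields
$P(zx)\le\theta'\cdot\num(x)+O(1)$, which is less than $\theta\cdot\num(zx)$ for long $x$.
The loop $zxzx$ has twice the price and twice the tokens of $zx$. Each of its rotations
contains $zx$, so it is a period by (R1).
\end{proof}

\step{Proof of Step 2.}
A period is \emph{thin} if each of its rotations $r$ satisfies, for every state $q$,
\[
\mu_r(q)<N\quad\text{or}\quad v_r(q)<N .
\]

\begin{lemma}\label{l:thin}
Among the periods below $\theta$, every period of least price is thin.
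\end{lemma}
\begin{proof}
Suppose not. After rotating, we have a period $r$ of least price below $\theta$ and a state
$q$ with $\mu_r(q)\ge N$ and $v_r(q)\ge N$. Let $z$ be the reset that Lemma~\ref{l:short}
gives for $r$. The vectors $\mu_r-\mu_z$ and $v_r-v_z$ are non-negative, and
by~\eqref{eq:bounds} both are at least $2KW$ at $q$. So~\eqref{eq:key} gives
\[
P(zr)\le 2K^2W+P(r)-(2KW)^2<P(r).
\]
Every rotation of $zr$ contains $z$ or $r$, so $zr$ is a period by (R1). It has a smaller
price than $r$ and at least as many tokens. Since $\theta>0$, it is below $\theta$ as well,
which contradicts the choice of $r$.
\end{proof}

\step{Proof of Step 3.}
We count the tokens in each state up to $N$. Tokens in a state where the count has reached
$N$ must have paid all their remaining weight in advance.

\para{The graph $H$.}
A vertex of $H$ is a triple $(c,m,b)$, where $c=(s,S)$ is a configuration and
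$m,b\colon S\to\{0,\dots,N\}$. We read $m(q)$ as the capped number of tokens in $q$, and
$b(q)$ as the amount that each of them has prepaid. At every vertex we put $m(\star)=1$ and
$b(\star)=b(\dagger)=0$. A step from $c$ to $c'=(s',S')$ is an edge from $(c,m,b)$ to
$(c',m',b')$ if
\begin{enumerate}
\item[(E1)] $m'(q)=\min\bigl(N,\sum_{p:\,\tg(p)=q}m(p)\bigr)$ for every $q\in S'$; and
\item[(E2)] for every source $p$, the \emph{reduced weight}
$\overline{\wt}(p)=\wt(p)+b'(\tg(p))-b(p)$ is non-negative, and it is $0$ if $m(p)=N$.
\end{enumerate}
The \emph{charge} of the edge is $\sum_p m(p)\cdot\overline{\wt}(p)\ge0$, summed over all
sources. For a walk $u$, let $\ch(u)$ be the sum of the charges of its edges. We also use $u$
to denote the underlying path.

\begin{lemma}\label{l:graph}
(1)~If a closed walk $r$ of $H$ is a reset, then $\ch(r)=P(r)$.
(2)~Every thin period is the underlying path of a closed walk of $H$.
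\end{lemma}
\begin{proof}
(1)~Place $m(q)$ extra tokens in each state $q$ of the first vertex, and follow $r$ twice.
By (E1), at every position $m$ is the number of tokens in each state, capped at $N$. By (E2),
the cap has no effect on the charge. So the charge of an edge is the reduced weight collected
in that step by all tokens together.

The extra tokens terminate in the first round. Thus $\ch(r)$ is the reduced weight collected
in the second round by the tokens launched in either round. Those launched in the second
round collect there what their counterparts collected in the first round. Hence $\ch(r)$ is
the reduced weight that the tokens launched in the first round collect over their whole
lives. Along a life from $\star$ to $\dagger$ the terms involving $b$ cancel. So this is
their total value $P(r)$.

(2)~Let $r$ be a thin period. Label the position at which a rotation $r'$ starts with
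\[
m(q)=\min(N,\mu_{r'}(q)),\qquad
b(q)=\begin{cases}v_{r'}(q)&\text{if }m(q)=N,\\ 0&\text{otherwise.}\end{cases}
\]
Thinness gives $b(q)<N$. In $r^\omega$, after the first copy of $r$, such a position is both
preceded and followed by the reset $r'$. So $\mu_{r'}(q)$ is the true number of tokens in
$q$, and $v_{r'}(q)$ is the weight that each has left to collect. The first fact gives (E1).
If $m(p)=N$, then $\tg(p)=\dagger$ or $m'(\tg(p))=N$, and the second fact gives
$\overline{\wt}(p)=0$. If $m(p)<N$, then $b(p)=0$, so $\overline{\wt}(p)\ge0$.
\end{proof}

Call a vertex $h$ of $H$ \emph{good} if its configuration is reachable and some closed walk
at $h$ is an accepting reset.

\begin{lemma}\label{l:empty}
Some word has value at most $\lambda$ iff $H$ has a simple cycle $u$ through a good vertex
with $\num(u)>0$ and $\ch(u)\le\lambda\cdot\num(u)$.
\end{lemma}
\begin{proof}
Suppose that some word has value at most $\lambda$, and let $\theta>\lambda$. By
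Lemmas~\ref{l:paths}, \ref{l:periodic} and~\ref{l:thin}, some thin period is below $\theta$.
By Lemma~\ref{l:graph}, it gives a closed walk $r$ of $H$ with $\ch(r)<\theta\cdot\num(r)$.
All vertices of $r$ are good, since all rotations of a period are accepting resets. One of
the simple cycles $u$ into which $r$ decomposes satisfies $\ch(u)<\theta\cdot\num(u)$, and
$\num(u)>0$ because charges are non-negative. As $H$ has finitely many simple cycles, the
same $u$ serves for values of $\theta$ arbitrarily close to $\lambda$. So
$\ch(u)\le\lambda\cdot\num(u)$.

Conversely, let $u$ be any closed walk at a good vertex $h$ with $\num(u)>0$ and
$\ch(u)\le\lambda\cdot\num(u)$. Let $r$ be a closed walk at $h$ that is an accepting reset.
Go from an initial configuration to the configuration of $h$, and continue with the blocks
\[
ru,\quad ru^2,\quad ru^3,\quad\dots
\]
This path is accepting. The tokens launched in the block $ru^t$ terminate by the end of the
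next copy of $r$, exactly as they do in $(ru^t)^\omega$. By Lemma~\ref{l:graph}(1), their
total value is $P(ru^t)=\ch(r)+t\cdot\ch(u)$. Their number is $\num(r)+t\cdot\num(u)$.
Both quantities are $O(t)$, while $\Theta(t^2)$ tokens precede the block. So the partial
averages converge to $\ch(u)/\num(u)\le\lambda$.
\end{proof}

\begin{proof}[Proof of (1) from Theorem~\ref{t:main}]
The graph $H$ has at most $|M|\cdot2^n(N+1)^{2n}$ vertices. A vertex or an edge takes
polynomially many bits, and (E1), (E2) and the charge can be evaluated in polynomial time.
Guess a vertex $h$, and then guess the following one step at a time:
\begin{itemize}
\item a path from an initial configuration to the configuration of $h$;
\item a closed walk at $h$ that is an accepting reset, storing the map $\varphi$ of the part
guessed so far and two bits for acceptance;
\item a closed walk $u$ at $h$ with at most as many edges as $H$ has vertices, storing
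$\ch(u)$ and $\num(u)$ in binary.
\end{itemize}
Accept if $\num(u)>0$ and $\ch(u)\le\lambda\cdot\num(u)$. This is correct by
Lemma~\ref{l:empty}, whose converse direction did not need $u$ to be simple. It uses
polynomial space. Theorem~\ref{t:old}(1) and Proposition~\ref{p:hard} complete the proof.
\end{proof}

\begin{remark}[Parametric complexity]
If the total size of the slave automata, including their weights, is bounded by a constant,
then $K$, $N$ and the size of $H$ are polynomial. The searches above then take polynomial
time, which recovers the parametric bound for emptiness in~\cite{CHO15}.
\end{remark}

\begin{remark}[Lower limit]
The papers~\cite{CHO16,CHO17} define $\LimAvg$ with $\liminf$. Part~(1) and its proof hold
for that definition too. Lemma~\ref{l:periodic} needs only infinitely many small partial
averages, and the averages of the path built in Lemma~\ref{l:empty} converge.
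\end{remark}

\section{Universality of functional $(\LimAvg;\SumP)$-automata is in \PSPACE}
\label{s:universality}

The same graph detects runs of large value. As in~\cite{CHO15}, we distinguish whether or not
the value of a single slave can be pumped.

\begin{lemma}\label{l:large}
Some accepting path has value greater than $\lambda$ iff at least one of the following holds:
\begin{enumerate}
\item[(a)] some accepting reset $r$ at a reachable configuration has $v_r(q)\ge N$ for some $q$;
\item[(b)] $H$ has a simple cycle $u$ through a good vertex with $\ch(u)>\lambda\cdot\num(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a). A token placed in $q$ collects positive weight in more than $K$ steps of $r$.
Two of these steps start at positions with the same configuration and the same map
$\varphi$ of the preceding part of $r$. So $r=xuy$, where $u$ is a loop,
$\varphi_x=\varphi_{xu}$, and the token collects positive weight in $u$. For $t\ge1$, the
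loop $r_t=xu^ty$ is then an accepting reset with $v_{r_t}(q)\ge t$.
Reach the configuration of $r$ and continue with $r_{t_1}r_{t_2}\dots$, where $t_j=j\cdot k_j$
and $k_j$ is the number of tokens launched before $r_{t_j}$. One of these $k_j$ tokens is in
$q$ when $r_{t_j}$ starts, so their average value is at least $j$. This accepting path has
value $\infty$.

Assume (b), for any closed walk $u$ at a good vertex $h$. Let $r$ be a closed walk at $h$
that is an accepting reset. Reach the configuration of $h$ and continue with
$(ru^t)^\omega$. By Lemma~\ref{l:graph}(1), this accepting path has value
$(\ch(r)+t\cdot\ch(u))/(\num(r)+t\cdot\num(u))$, which exceeds $\lambda$ for large $t$.

Conversely, take an accepting path of value greater than $\lambda$, and suppose that (a)
fails. From some position on, every configuration of the path recurs infinitely often.
By (R2), an accepting reset starts at each such position, so every token present there has
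less than $N$ left to collect. Label these positions with the capped numbers of tokens as
$m$, and the weights left to collect as $b$. All reduced weights are then $0$, except that
$\overline{\wt}(\star)$ is the value of the token being launched. We obtain an infinite walk
in $H$ whose charges are the values of the tokens, and $0$ on silent steps.

Drop a further prefix, so that every vertex of the walk recurs infinitely often. By (R2), all
these vertices are good. Since the value exceeds $\lambda$, the quantity
$\ch(x)-\lambda\cdot\num(x)$ is unbounded from above over the prefixes $x$ of the walk.
It is bounded on simple paths, so it is positive on some simple cycle of the walk.
This is~(b).
\end{proof}

\begin{proof}[Proof of (2) from Theorem~\ref{t:main}]
Let $\nested$ be functional. By Lemma~\ref{l:paths}, a word that has an accepting run has an
accepting path, and the value of that path is the value of the word. So universality fails
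iff some word has no accepting run, or some accepting path has value greater than $\lambda$.

The words that have an accepting run are recognized by an alternating B\"uchi automaton of
polynomial size. Its main branch simulates the master, and uses the usual flag to require
infinitely many accepting states and infinitely many non-silent transitions. At each
non-silent transition it splits off, universally, a branch that simulates the invoked slave.
Slave states are non-accepting, and $\dagger$ is read as \emph{true}. So the first condition
is decidable in \PSPACE{} by Theorem~\ref{t:old}(4).

For the second condition we use Lemma~\ref{l:large}. To check (a), guess a reachable
configuration, a state $q$ and a loop, storing $\varphi$, two bits for acceptance, and $v(q)$
capped at $N$. Condition (b) is checked as in the algorithm for emptiness.
Theorem~\ref{t:old}(1) and Proposition~\ref{p:hard} complete the proof.
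\end{proof}

\section{Related work}\label{s:related}

\para{The original proof.}
The model and the \EXPSPACE{} theorem are from~\cite{CHO15}, and so are several of our
ingredients. These are the merging of slaves that meet in one state (Lemma~\ref{l:paths}),
configurations with multiplicities, the insertion of a short reset where many slaves are
expensive, the guessing of small values in advance, and the case distinction of
Lemma~\ref{l:large}. What we add is identity~\eqref{eq:key}, its use on a period of least
price, and the exact accounting by states in $H$. The journal version of~\cite{CHO15}, as
described and implemented in~\cite{HMSY26}, has the same \EXPSPACE{} bound. It too proceeds by
determinization, synchronization and a subset construction with bounded multiplicities.

\para{Bounded width and bidirectional automata.}
In~\cite{CHO16}, emptiness is shown to be \PSPACE-complete when the number of simultaneously
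running slaves is at most a bound given in unary, even if weights may be negative. That paper
approximates the infimum by lasso words, which is the idea behind Lemma~\ref{l:periodic}.
Example~\ref{e:both} shows that the number of slaves cannot be bounded in our setting without
changing the optimum. In~\cite{CHO17}, the \EXPSPACE{} bound is extended to slaves that may
walk backwards, under a finite-width condition, again by inserting words where many slaves
collect much weight.

\para{Mean payoff.}
Bounding waiting times in order to reach a finite mean-payoff problem also appears in
request-response games~\cite{HTWZ14}. Reduced weights are the familiar reweighting by
potentials from shortest-path algorithms~\cite{Joh77}. Reducing a long-run average to simple
cycles, and visiting accepting states ever more rarely, are standard
techniques~\cite{Kar78,CDH10}.

\section{Conclusion and Future Work}

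We have reproved the main theorem of~\cite{CHO15} by an extremal argument on a single period,
and closed the gap between its lower and upper bounds. Lemma~\ref{l:short} uses that weights
are non-negative, so the proof does not address the conjecture of~\cite{CHO15} that emptiness
remains decidable for sums of arbitrary sign. It would also be interesting to know whether
identity~\eqref{eq:key} has a counterpart for the bidirectional automata of~\cite{CHO17}.

\end{document}
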